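\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pt}{\mathbb P_t}
\newcommand{\one}{\mathbf 1}

\title{Multidimensional Binary Search over Arbitrary Function Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multidimensional binary search, also called contextual search, a player guesses the values of a hidden function on adversarial contexts and is told only whether each guess was too high. We determine the worst-case cost of this feedback for arbitrary function classes, in terms of their sequential fat-shattering dimension $s(\gamma)$. If the values were revealed, the total error in $T$ periods would be $O(\int_0^1\min\{T,s(\gamma)\}\,d\gamma)$. We prove that comparisons increase this bound by a factor $O(\log T/\log\log T)$, and that this factor is optimal. Over classes with $s(\gamma)\le\gamma^{-p}$, the worst-case minimax regret is $\Theta(\log\log T)$ for $0<p<1$, $\Theta(\log^2T/\log\log T)$ for $p=1$, and $\Theta(T^{1-1/p})$ for $p>1$. For logarithmic $s$ it is $\Theta(\log^*T)$. Convex classes, which include linear problems in any norm and any dimension, have bounded regret whenever $p<1$, and this threshold is sharp. We also find the optimal deterministic rates, and improve the regret for classes of covering dimension $d$ from $O(d^2)$ to the optimal $O(d)$, even with noisy answers.
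\end{abstract}

\section{Introduction}

Binary search finds a number from comparisons alone, and its errors add up to a constant however long it runs. Lobel, Paes Leme and Vladu \cite{LPV} studied a version with contexts. In period $t$ an adversary presents a context $u_t$, the player guesses the value $f(u_t)$ of a hidden function, and the player learns whether the guess was too high. In their motivating applications, $f(u_t)$ is the correct dose for a patient or a buyer's value for a product.

When $f$ is linear on the Euclidean ball of $\mathbb R^d$, the problem is now well understood. The number of errors larger than $\epsilon$ was bounded by $O(d^2\log(d/\epsilon))$ in \cite{CLP}, by $O(d\log(d/\epsilon))$ in \cite{LPV}, and by $O(d\log(1/\epsilon))$ in \cite{PPS}. The sum of the errors, which we call the regret, was bounded by $O(d^4)$ in \cite{PS} and by $O(d\log d)$ in \cite{LPS}. Cosson et al.\ \cite{CFG} and Sakaue \cite{Sak} recently reached the optimal order $\sqrt d$. Sakaue also treats noisy answers and other convex parameter sets in $\mathbb R^d$.

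Doses and valuations need not be linear, and much less is known when $f$ belongs to a general class $\cH$. Mao, Paes Leme and Schneider \cite{MPS} solved the case of Lipschitz functions. Liu, Paes Leme and Schneider \cite{LPS} posed the general problem and proved regret $O(d^2)$ for classes of covering dimension $d$, meaning that $\cH$ has a $\gamma$-net of size $\gamma^{-d}$ in the supremum norm for every $\gamma\le1/2$. With noisy answers they obtained $O(d\log T)$, and left open a bound independent of $T$ for general classes.

In ordinary online learning, however, nets in the supremum norm are not what determines the regret. The relevant parameter is Littlestone's dimension \cite{Lit}, or for real values the sequential fat-shattering dimension $s(\gamma)$ \cite{RST}. It can be small for classes that have no finite net. If $f(u_t)$ is revealed after each guess, the regret is at most of order
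\begin{equation}\label{eq:D}
D_T=\int_0^1\min\{T,s(\gamma)\}\,d\gamma ;
\end{equation}
see Daskalakis and Golowich \cite{DG} and Appendix~\ref{app:online}. The obstacle to transferring such results was already singled out in \cite{LPV}: a comparison does not tell the player whether the guess was nearly right or badly wrong. We ask how much this costs.

\medskip
\noindent\textbf{Our Contributions:} We prove that every class has regret $O(D_T\log T/\log\log T)$, and that the factor $\log T/\log\log T$ cannot be improved (Theorem~\ref{thm:general}). We then find the exact worst-case rates in Table~\ref{tab:rates} (Theorems~\ref{thm:rates} and~\ref{thm:det}). Its first three rows are cases of one formula. If $s(\gamma)\le d\,\phi(1/\gamma)$, where $\phi(z)\le z^p$ and $p<1$, the randomized rate is $d$ times the number of iterations of $\phi$ that bring $T/d$ down to $2$.

\begin{table}[ht]
\centering
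\begin{tabular}{lccc}
\toprule
Bound on $s(\gamma)$ & Values revealed & \multicolumn{2}{c}{Comparisons (this paper)}\\
 & (known) & randomized & deterministic\\
\midrule
$d$ & $O(d)$ & $\Theta(d)$ & $\Theta(d\log n)$\\
$d\max\{1,\log(1/\gamma)\}$ & $O(d)$ & $\Theta(d\log^*n)$ & $\Theta(d\log n)$\\
$d\gamma^{-p}$, $0<p<1$ & $O(d)$ & $\Theta(d\log\log n)$ & $\Theta(d\log n)$\\
$d\gamma^{-1}$ & $O(d\log n)$ & $\Theta(d\log^2n/\log\log n)$ & $\Theta(d\log^2n)$\\
$d\gamma^{-p}$, $p>1$ & $O(dn^{1-1/p})$ & $\Theta(dn^{1-1/p})$ & $\Theta(dn^{1-1/p})$\\
\bottomrule
\end{tabular}
\caption{Minimax regret of the hardest class obeying each bound, with $n=T/d$.}\label{tab:rates}
\end{table}

Thus bounded regret, the hallmark of the linear theory, fails for general classes even when $s$ is logarithmic. Convexity restores it. Every convex class with $s(\gamma)=O(\gamma^{-p})$ and $p<1$ has bounded regret, and this is false at $p=1$ (Theorem~\ref{thm:convex}). No inner product or finite dimension is needed. In particular, each convex class with $s(\gamma)=\Theta(\gamma^{-p})$ as $\gamma\to0$, where $p\ne1$, has minimax regret $\Theta(T^{\max\{0,1-1/p\}})$. For covering dimension $d$ we obtain the optimal regret $O(d)$, also under random noise, which answers the question of \cite{LPS} (Corollary~\ref{cor:cover}).

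The randomized rates all come from one rule. Given a prior, it guesses the posterior median plus a random offset proportional to the mean absolute deviation. The rule rarely finds out that it has made a large error, so such errors cannot be charged to the shrinking of its knowledge set. Our main idea, which we call shadowing, is to charge them to a second knowledge set that exists only in the analysis. The shadow is told about a few of its own errors. A large error of the player then either shrinks the shadow or reveals information about what the shadow was told, and both resources are limited.

Our results concern regret and not running time. For the Euclidean linear problem, the algorithms of \cite{CFG,Sak} are efficient and have the sharp dependence on the dimension.

\medskip
\noindent\textbf{Relation to Earlier Techniques:} Randomly perturbed medians appear in \cite{LPS}, and \cite{CFG} perturbs the posterior mean by half a standard deviation. Combining an information bound with the minimax theorem follows \cite{RV,BDKP}. Lemma~\ref{lem:center} is the usual step of the standard optimal algorithm \cite{Lit,RST}. The weighted vote of Section~\ref{sec:det} adapts Dewasurendra's multiscale vote for learning from demonstrations \cite{Dew}, and uses tolerance windows as in \cite{PPS}. A $\log\log T$ rate is familiar from pricing \cite{KL}, where it is caused by an asymmetric loss. Here the loss is symmetric.

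\section{The Model}

The player knows a set $U$ of contexts, a nonempty class $\cH$ of functions $U\to[0,1]$, and a horizon $T$. Nature first selects $f\in\cH$. In period $t$ it presents a context $u_t$, which may depend on $f$ and on the earlier guesses. Put $y_t=f(u_t)$. The player guesses $x_t\in\mathbb R$ and receives the answer $b_t=+1$ if $x_t\le y_t$, and $b_t=-1$ otherwise. The regret is $\sum_{t\le T}|x_t-y_t|$. We write $R_T(\cH)$ for the infimum, over randomized algorithms, of the worst-case expected regret. We write $R^{\det}_T(\cH)$ for the infimum over deterministic algorithms.

For $V\subseteq\cH$, let $V[u\le a]=\{g\in V:g(u)\le a\}$, and define $V[u\ge a]$ in the same way.

\begin{definition}[Sequential fat-shattering dimension]
Let $\gamma>0$. Set $\dim_\gamma\varnothing=-1$. A nonempty $V$ has $\dim_\gamma V\ge0$. For $k\ge0$, it has $\dim_\gamma V\ge k+1$ if there are $u$ and $a$ such that $V[u\le a]$ and $V[u\ge a+\gamma]$ both have dimension at least $k$. We write $s(\gamma)=\dim_\gamma\cH$.
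\end{definition}

Equivalently, $\dim_\gamma V\ge k$ if there is a \emph{$\gamma$-shattered tree} of depth $k$. This is a complete binary tree with a pair $(u,a)$ at each internal node and a function of $V$ at each leaf, such that $g(u)\le a$ for the leaves $g$ below the node's lower child and $g(u)\ge a+\gamma$ for those below its upper child. The dimension is monotone in $V$ and nonincreasing in $\gamma$. By definition, if $0\le\dim_\gamma V<\infty$, then
\begin{equation}\label{eq:split}
\min\{\dim_\gamma V[u\le a],\ \dim_\gamma V[u\ge a+\gamma]\}<\dim_\gamma V\qquad\text{for all }u,a.
\end{equation}

Let $d\ge1$ be an integer and let $\phi:[1,\infty)\to[1,\infty)$ be nondecreasing. We call $\cH$ a \emph{$(d,\phi)$-class} if $s(\gamma)\le d\,\phi(1/\gamma)$ for all $\gamma\in(0,1]$. Let $\phi^*(n)$ be the least number of applications of $\phi$ that bring $n$ to a value at most $2$. We consider three regimes and define a rate for each:
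\begin{equation}\label{eq:rate}
\Psi_\phi(n)=
\begin{cases}
\phi^*(n)&\text{if }\phi(z)\le z^p\text{ for all $z$, with }0<p<1\quad\text{(subcritical)},\\
\log^2n/\log\log n&\text{if }\phi(z)=z\quad\text{(critical)},\\
n^{1-1/p}&\text{if }\phi(z)=z^p\text{ with }p>1\quad\text{(supercritical)}.
\end{cases}
\end{equation}
Logarithms are natural unless a base is shown. From here on, constants hidden in $O$, $\Omega$ and $\Theta$ depend only on $p$.

\section{Lower Bounds}

We begin with a bound that holds for every class. Its proof, in Appendix~\ref{app:lower}, has to account for comparisons that leak information about later levels of a shattered tree.

\begin{proposition}\label{prop:lower}
For every class, every $\gamma>0$ and every algorithm, nature can force an expected number of at least $\min\{T,s(\gamma)\}/40$ periods with $|x_t-y_t|\ge\gamma/2$.
\end{proposition}

Some classes are harder than this. In the next construction a few large values hide among many smaller ones. A high guess is too costly on the typical context, while a cautious guess does not distinguish a large value from a moderate one. The player therefore misses each large value many times.

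\begin{definition}[Ladder]
Let $n_0,\dots,n_M$ be positive integers with $n_{i+1}\le n_i/2$. Let $0=h_0<h_1<\dots<h_M\le1$ satisfy $h_i\le h_{i+1}/2$. The ladder consists of all $f:\{1,\dots,n_0\}\to\{h_0,\dots,h_M\}$ that, for each $i$, are at least $h_i$ on at most $n_i$ contexts.
\end{definition}

\begin{lemma}\label{lem:ladder}
A ladder has $s(\gamma)\le\sum_{i:h_i\ge\gamma}n_i$. If $T\ge2n_0$, then for every integer $1\le q\le M$ its regret satisfies
\[
R_T\ge\frac1{80}\min\Big\{\min_{0\le i\le M-q}n_ih_{i+q},\ \sum_{k=1}^M\Big\lfloor\frac{k-1}q\Big\rfloor n_kh_k\Big\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the dimension.} Follow the upper child at every node of a $\gamma$-shattered tree, arriving at a leaf $g$. To a node $(u,a)$ on this path assign the pair $(u,i)$, where $h_i$ is the least height that is at least $a+\gamma$. The lower child has a leaf, so $a\ge0$ and $h_i\ge\gamma$. If $(u,a')$ occurs later on the path, a leaf below its lower child has a value in $[h_i,a']$ at $u$, so that node gets a larger index. The pairs are therefore distinct. Each satisfies $g(u)\ge h_i$, so at most $n_i$ of them have index $i$.

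\emph{Step 2: nature's strategy.} Give the contexts independent levels $L\in\{0,\dots,M\}$ with $\Pr(L\ge i)=n_i/n_0$. Then $\Pr(L=i)\ge n_i/(2n_0)$. Nature processes the contexts in order. It stops once, for some $i$, it has processed $n_i$ contexts of level at least $i$. It sets $f=h_L$ on processed contexts and $f=0$ elsewhere. This function is in the ladder and is determined before play.

A processed context of level $L$ is presented once for each $j=0,1,\dots$ with $jq\le L$ and $(j+1)q\le M$. This takes at most $\sum_in_i\le2n_0$ periods in all, and the remaining periods are filled arbitrarily. For $0\le k\le n_0/10$, the probability that context $k+1$ is not processed is at most
\[
\sum_i\binom{k}{n_i}\Big(\frac{n_i}{n_0}\Big)^{n_i}\le\sum_i\Big(\frac{ek}{n_0}\Big)^{n_i}\le\sum_{j\ge1}\Big(\frac e{10}\Big)^j<\frac12 .
\]
So at least $n_0/20$ contexts are processed in expectation.

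\emph{Step 3: the regret on one context.} Condition on the algorithm's random bits and on all that happened before a given context is processed. The level $L$ of this context still has its original law. Let $\xi_j$ be the guess at presentation $j$ if all earlier answers on this context were $+1$.

Suppose that $\xi_j>h_{(j+1)q}$ for some $j$ with $(j+1)q\le M$, and take the first such $j$. When $L=jq$, all earlier answers are $+1$, so the guess $\xi_j$ is made and errs by at least $h_{(j+1)q}/2$. The expected regret on the context is then at least $n_{jq}h_{(j+1)q}/(4n_0)$.

Suppose that there is no such $j$. When $L=k\ge1$, each of the $\lfloor(k-1)/q\rfloor$ guesses $\xi_j$ with $(j+1)q\le k-1$ is made and errs by at least $h_k/2$. The expected regret is then at least $\sum_k\lfloor(k-1)/q\rfloor n_kh_k/(4n_0)$. Multiplying the smaller of the two bounds by $n_0/20$ proves the lemma.
\end{proof}

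\begin{theorem}\label{thm:lower}
In each regime of \eqref{eq:rate}, if $n=T/d\ge16$, then some $(d,\phi)$-class has $R_T=\Omega(d\,\Psi_\phi(n))$.
\end{theorem}

\begin{proof}
The class of all functions from $k\le T$ contexts to $\{0,h\}$ has $s(\gamma)=k$ for $\gamma\le h$ and $s(\gamma)=0$ otherwise. A uniformly random $f$ forces regret $kh/2$. Taking $k=T$ and $h=n^{-1/p}$ settles the supercritical case. Taking $k=d$ and $h=1$ settles the other cases when $\Psi_\phi(n)$ is bounded by a constant. So assume that $\Psi_\phi(n)$ is large.

\emph{Critical case.} Let $M=\lfloor\log_2n\rfloor-1$ and $n_i=d\,2^{M-i}$, and let $h_i=2^{i-M-1}$ for $i\ge1$. Then $2n_0\le T$. For $\gamma\in(h_{i-1},h_i]$ we have $s(\gamma)\le2n_i=d/h_i\le d/\gamma$. With $q=\lceil2\log_2M\rceil$ we have $n_ih_{i+q}\ge dM^2/2$ and $n_kh_k=d/2$. Lemma~\ref{lem:ladder} gives $R_T=\Omega(dM^2/\log M)$.

\emph{Subcritical case.} Let $a_0=n$, $a_{j+1}=\phi(a_j)$ and $J=\phi^*(n)$. Since $a_{J-1}>2$ and $a_{j+1}\le a_j^p$, we have $\log_2a_j\ge p^{-(J-1-j)}$ for $j<J$. As $J$ is large, it follows that
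\[
a_j\ge a_j/a_{j+1}\ge a_j^{1-p}\ge8J\qquad\text{for all }j\le J/2 .
\]
Let $M=\lfloor J/4\rfloor+1$. Put $n_i=d\lfloor a_{2i}/2\rfloor$ for $0\le i<M$ and $h_i=1/a_{2i-1}$ for $1\le i<M$. Put $n_M=d$ and $h_M=1$. The display shows that these numbers define a ladder and that $n_ih_{i+1}\ge da_{2i}/(4a_{2i+1})\ge2dJ$ for $i<M$. Also $2n_0\le T$. For $\gamma\in(h_{i-1},h_i]$ with $i<M$,
\[
s(\gamma)\le2n_i\le da_{2i}=d\,\phi(1/h_i)\le d\,\phi(1/\gamma),
\]
and $s(\gamma)\le d$ for $\gamma>h_{M-1}$. Lemma~\ref{lem:ladder} with $q=1$ gives $R_T\ge d(M-1)/80=\Omega(dJ)$.
\end{proof}

\section{The Dithered Median Algorithm}

We restrict guesses to the finite grid $\tau\mathbb Z\cap[-1,2]$, where $1/\tau$ is a large multiple of $16$. A pure strategy of nature consists of a function $f\in\cH$ and a rule that selects each context from the earlier guesses. A \emph{prior} is a finitely supported distribution on pure strategies. The next lemma, proved in Appendix~\ref{app:minimax}, lets us assume that the prior is known.

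\begin{lemma}\label{lem:minimax}
If for every prior some algorithm with guesses on the grid has expected regret at most $B$, then $R_T(\cH)\le B$.
\end{lemma}

Fix a prior. Let $\cF_t$ be all that the player has seen before making guess $t$, including $u_t$. Write $\Pt$ and $\E_t$ for probability and expectation given $\cF_t$. In period $t$, the \emph{Dithered Median} algorithm proceeds as follows.
\begin{enumerate}
\item Let $m_t\in[0,1]$ be a grid point within $\tau/2$ of a median of $y_t$ under $\Pt$.
\item Let $\delta_t$ be the least positive multiple of $\tau$ with $\E_t|y_t-m_t|\le16\delta_t$.
\item Guess one of the four numbers $m_t\pm\delta_t$, $m_t\pm2\delta_t$, using a fresh uniform coin.
\end{enumerate}
All random variables in the analysis take finitely many values. We have $\delta_t\le1/16$, and
\begin{equation}\label{eq:basic}
\E_t|x_t-y_t|\le18\delta_t,\qquad \Pt(y_t<m_t+\delta_t)\ge\tfrac12,\qquad \Pt(y_t\ge m_t-\delta_t)\ge\tfrac12 .
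\end{equation}
If $\delta_t>\tau$, then minimality gives $8\delta_t\le\E_t|y_t-m_t|=4\int_0^1\Pt(|y_t-m_t|>4\gamma)\,d\gamma$. The range $\gamma\le\delta_t$ contributes at most $4\delta_t$, so
\begin{equation}\label{eq:tail}
\delta_t\le\int_{\delta_t}^1\Pt(|y_t-m_t|>4\gamma)\,d\gamma\qquad\text{whenever }\delta_t>\tau .
\end{equation}

These are our main results.

\begin{theorem}\label{thm:general}
For every class $\cH$ and every $T\ge16$, with $D_T$ as in \eqref{eq:D},
\[
\Omega\Big(\frac{D_T}{\log T}\Big)\le R_T(\cH)\le O\Big(D_T\,\frac{\log T}{\log\log T}\Big).
\]
For every $T\ge16$, some class with $D_T>0$ attains the upper bound up to a constant factor.
\end{theorem}

\begin{theorem}\label{thm:rates}
In each regime of \eqref{eq:rate}, if $n=T/d\ge16$, then the supremum of $R_T(\cH)$ over $(d,\phi)$-classes is $\Theta(d\,\Psi_\phi(n))$.
\end{theorem}

\begin{theorem}\label{thm:convex}
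If $\phi$ is subcritical, then every convex $(d,\phi)$-class has $R_T=O(d(1+\phi^*(d)))$ for all $T$. On the other hand, some convex class with $s(\gamma)\le1/\gamma$ has $R_T=\Omega(\log T/\log\log T)$.
\end{theorem}

By \eqref{eq:basic}, we need to bound $\E\sum_t\delta_t$. We say that period $t$ raises an \emph{alarm} if $x_t=m_t+2\delta_t$ and $b_t=+1$, or if $x_t=m_t-2\delta_t$ and $b_t=-1$. Given $\cF_t$, an alarm has probability $r_t/4$, where
\[
r_t=\Pt(y_t\ge m_t+2\delta_t)+\Pt(y_t<m_t-2\delta_t).
\]
Section~\ref{sec:tools} shows that alarms are few, so few periods have large $r_t$. When $r_t$ is small, the regret comes from rare large deviations of $y_t$. Section~\ref{sec:shadow} counts these deviations at each scale $\gamma$, and \eqref{eq:tail} then sums over the scales.

\section{Combinatorial Tools}\label{sec:tools}

\begin{lemma}[Center]\label{lem:center}
If $0\le\dim_\gamma V<\infty$, then for each context $u$ there is a number $c=c_\gamma(V,u)$ such that $V[u\ge c+\gamma]$ and $V[u\le c-\gamma]$ both have smaller $\gamma$-dimension than $V$.
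\end{lemma}

\begin{proof}
Let $a^*\in[0,1]$ be the supremum of all $a$ with $\dim_\gamma V[u\ge a]=\dim_\gamma V$, and let $c=a^*-\gamma/2$. The first set has smaller dimension because $c+\gamma>a^*$. The set $V[u\ge c]$ has the same dimension as $V$, so \eqref{eq:split} gives the claim for the second.
\end{proof}

The \emph{knowledge set} $K_t$ consists of the functions in $\cH$ that agree with the answers received before period $t$. Call period $t$ \emph{$\gamma$-settled} if $K_t[u_t\ge m_t+2\delta_t]$ and $K_t[u_t\le m_t-2\delta_t]$ both have smaller $\gamma$-dimension than $K_t$. This property is determined by $\cF_t$.

\begin{lemma}[Alarms]\label{lem:alarm}
Suppose that $s(\gamma)<\infty$.
\begin{enumerate}
\item[(a)] In every play, at most $s(\gamma)$ of the $\gamma$-settled periods raise an alarm.
\item[(b)] In expectation, at most $8s(\gamma)$ periods with $\delta_t\ge\gamma$ are not $\gamma$-settled.
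\item[(c)] In expectation, at most $9s(\gamma)$ periods with $\delta_t\ge\gamma$ raise an alarm, and at most $36s(\gamma)/\rho$ periods have both $\delta_t\ge\gamma$ and $r_t>\rho$, for any $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\in K_t$, the number $\dim_\gamma K_t$ decreases at most $s(\gamma)$ times. An alarm in a settled period decreases it, which proves (a).

Suppose that $\delta_t\ge\gamma$ and that $K_t[u_t\ge m_t+2\delta_t]$ has the same dimension as $K_t$. By \eqref{eq:split}, the set $K_t[u_t\le m_t+\delta_t]$ has smaller dimension. By \eqref{eq:basic}, with probability at least $1/8$ the guess is $m_t+\delta_t$ and the answer is $-1$, and then the dimension decreases. If the period is unsettled because of the other side, use the guess $m_t-\delta_t$ and the answer $+1$. This proves (b). Part (c) follows from (a), (b) and the fact that an alarm has probability $r_t/4$.
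\end{proof}

\section{Shadowing}\label{sec:shadow}

Lemma~\ref{lem:alarm} involves the dimension at the scale $\delta_t$ of the offset. We want to count deviations of a much larger size $\gamma$ using the much smaller dimension $s(\gamma)$. The next lemma does this, and the number of alarms enters only through a logarithm.

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $\gamma>0$ and $0<\rho\le1/2$, and let $\sigma$ be a positive real with $\sigma\ge s(\gamma)$. Let $B$ be a random set of periods such that $\cF_t$ determines whether $t\in B$. Suppose that $\delta_t\le\gamma$ and $r_t\le\rho$ for all $t\in B$, and that the expected number of alarms in $B$ is at most $N$. Then
\[
\E\,\#\{t\in B:|y_t-m_t|>4\gamma\}\le52\,\sigma\Big(1+\frac{\log(1+N/\sigma)}{\log(1/\rho)}\Big).
\]
\end{lemma}

\begin{proof}
We define shadow sets $V_t$, starting from $V_1=\cH$. Let $c_t=c_\gamma(V_t,u_t)$. After period $t$, the shadow receives the \emph{hint}
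\[
z_t=\begin{cases}
+1&\text{if $t\in B$, period $t$ raises an alarm, and }y_t\ge c_t+\gamma,\\
-1&\text{if $t\in B$, period $t$ raises an alarm, and }y_t\le c_t-\gamma,\\
0&\text{otherwise.}
\end{cases}
\]
The set $V_{t+1}$ consists of the functions in $V_t$ that agree with the answer $b_t$ and, if $z_t\ne0$, with the inequality reported by $z_t$. We always have $f\in V_t$, so $\dim_\gamma V_t$ decreases at most $\sigma$ times. By Lemma~\ref{lem:center}, every nonzero hint decreases it.

Let $Z_t=(z_1,\dots,z_{t-1})$. Then $c_t$ is determined by $\cF_t$ and $Z_t$. The coin of period $t$ is independent of $(\cF_t,Z_t,y_t)$.

\emph{Step 1: deviations that the shadow misses.} Suppose that $t\in B$, $|y_t-m_t|>4\gamma$ and $|y_t-c_t|\ge\gamma$. Since $\delta_t\le\gamma$, one of the four guesses raises an alarm and produces a nonzero hint. So the expected number of such periods is at most $4\sigma$.

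\emph{Step 2: deviations that the shadow predicts.} Define
\begin{align*}
v_t^+&=\Pt(c_t>m_t+3\gamma,\ y_t\ge m_t+2\delta_t),& w_t^+&=\Pt(c_t>m_t+3\gamma,\ y_t<m_t+2\delta_t),\\
v_t^-&=\Pt(c_t<m_t-3\gamma,\ y_t<m_t-2\delta_t),& w_t^-&=\Pt(c_t<m_t-3\gamma,\ y_t\ge m_t-2\delta_t).
\end{align*}
Let $v=\E\sum_{t\in B}(v_t^++v_t^-)$ and $w=\E\sum_{t\in B}(w_t^++w_t^-)$. A deviation not counted in Step 1 has $|y_t-c_t|<\gamma$, so the expected number of these is at most $v$.

On the event defining $w_t^+$, the guess $m_t+2\delta_t$ reveals that $y_t<m_t+2\gamma<c_t-\gamma$. This decreases $\dim_\gamma V_t$ without any hint. The same holds for $w_t^-$ and the guess $m_t-2\delta_t$. Hence $w\le4\sigma$.

\emph{Step 3: predicted deviations reveal information about the hints.} Condition on a value of $\cF_t$ with $t\in B$, and on $x_t=m_t+2\delta_t$. The event $A=\{c_t>m_t+3\gamma\}$ is then determined by $Z_t$. It has probability $a=v_t^++w_t^+$. The answer $b_t=+1$ has some probability $r\le\rho$, and it has probability $v_t^+/a$ given $A$. The mutual information between $Z_t$ and $b_t$ is at least that between $\one_A$ and $b_t$. The latter is an average of two relative entropies. Keeping the term of $A$ gives the lower bound
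\[
v_t^+\log\frac{v_t^+}{ar}+w_t^+\log\frac{w_t^+}{a(1-r)}
\ \ge\ v_t^+\log\frac1\rho-\Big(v_t^+\log\frac a{v_t^+}+w_t^+\log\frac a{w_t^+}\Big),
\]
where terms with a zero coefficient are omitted. By Gibbs' inequality, the bracket is at most $v_t^+\log\frac1\theta+w_t^+\log\frac1{1-\theta}$ for every $\theta\in(0,1)$. Take $\theta=2^{-1/2}$. Since $\rho\le1/2$ and $\log\frac1{1-\theta}<2$, the information is at least $\frac12v_t^+\log\frac1\rho-2w_t^+$.

The same argument applies to the guess $m_t-2\delta_t$. Each guess has probability $1/4$, and the information is nonnegative in all other cases. Therefore
\begin{equation}\label{eq:infolow}
\sum_tI(Z_t;b_t\mid\cF_t,x_t)\ \ge\ \frac v8\log\frac1\rho-\frac w2\ \ge\ \frac v8\log\frac1\rho-2\sigma .
\end{equation}

\emph{Step 4: the hints contain little information.} Write $H$ for Shannon entropy, and let $\cF_{T+1}$ be the player's final record. The chain rule and the independence of the coin give
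\begin{align*}
H(Z_{t+1}\mid\cF_{t+1})&\le H(Z_{t+1}\mid\cF_t,x_t,b_t)\\
&\le H(Z_t\mid\cF_t)-I(Z_t;b_t\mid\cF_t,x_t)+H(z_t\mid\cF_t,x_t,b_t).
\end{align*}
Since $Z_1$ is empty, the left side of \eqref{eq:infolow} is at most $\sum_tH(z_t\mid\cF_t,x_t,b_t)$.

The triple $(\cF_t,x_t,b_t)$ determines whether $t$ is a period of $B$ that raises an alarm. If it is not, then $z_t=0$. If it is, we bound the entropy of $z_t$ by its cross-entropy with the distribution on $(-1,0,1)$ proportional to $(\lambda,1,\lambda)$, where $\lambda=\sigma/(\sigma+N)$. At most $\sigma$ hints are nonzero, so
\[
\sum_tH(z_t\mid\cF_t,x_t,b_t)\le N\log(1+2\lambda)+\sigma\log\frac1\lambda\le2\sigma+\sigma\log(1+N/\sigma).
\]
With \eqref{eq:infolow}, this gives $v\le8\sigma\,(4+\log(1+N/\sigma))/\log(1/\rho)$. Adding the $4\sigma$ from Step 1 proves the lemma, because $4+32/\log2<52$.
\end{proof}

\section{Analysis of the Dithered Median Algorithm}

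We group periods by the size of their offset. Let
\[
\Delta[\alpha,\beta)=\E\sum_t\delta_t\,\one\{\alpha\le\delta_t<\beta\}.
\]
By \eqref{eq:basic}, the expected regret is at most $18(T\alpha+\Delta[\alpha,1))$ for every $\alpha$. We always take $\tau$ below the smallest $\alpha$ in use. Neither $\tau$ nor our bounds depend on the prior, so Lemma~\ref{lem:minimax} turns them into bounds on $R_T(\cH)$.

\begin{lemma}\label{lem:band}
Let $\tau<\alpha<\beta\le1$ and $0<\rho\le1/2$. Let $S$ be a finite nonincreasing function with $S\ge s$ on $[\alpha,1]$. Then
\begin{equation}\label{eq:band}
\Delta[\alpha,\beta)\le\frac{36}\rho\Big(\alpha S(\alpha)+\int_\alpha^\beta S(\gamma)\,d\gamma\Big)
+52\int_\alpha^1S(\gamma)\Big(1+\frac{\log(1+9S(\alpha)/S(\gamma))}{\log(1/\rho)}\Big)d\gamma ,
\end{equation}
where the last integrand is zero if $S(\gamma)=0$.
\end{lemma}

\begin{proof}
Consider the periods with $\alpha\le\delta_t<\beta$. For those with $r_t>\rho$, write $\delta_t=\alpha+\int_\alpha^\beta\one\{\delta_t\ge\gamma\}\,d\gamma$. Lemma~\ref{lem:alarm}(c) gives the first term.

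Let $B_\gamma$ consist of the remaining periods that have $\delta_t\le\gamma$. By \eqref{eq:tail}, the remaining periods contribute at most
\[
\int_\alpha^1\E\,\#\{t\in B_\gamma:|y_t-m_t|>4\gamma\}\,d\gamma .
\]
Apply Lemma~\ref{lem:shadow} with $\sigma=S(\gamma)$ and $N=9S(\alpha)$, as Lemma~\ref{lem:alarm}(c) permits. If $S(\gamma)=0$, let $\sigma$ tend to zero.
\end{proof}

\subsection{General Classes}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
The lower bounds are Theorem~\ref{thm:lower}. For the upper bounds, use \eqref{eq:band} with $S(\gamma)=d\,\phi(1/\gamma)$.

\emph{Supercritical case.} Take $\alpha=n^{-1/p}$, $\beta=1$ and $\rho=1/2$. After the substitution $\gamma=\alpha z$, both terms of \eqref{eq:band} are seen to be $O(d\alpha^{1-p})$, because $\int_1^\infty z^{-p}\log(1+9z^p)\,dz<\infty$. Finally, $T\alpha=d\alpha^{1-p}=dn^{1-1/p}$.

\emph{Critical case.} Take $\alpha=1/n$, $\beta=1$ and $\rho=\frac12(\log n)^{-1/2}$. The two terms are $O(d\log^{3/2}n)$ and $O(d\log^2n/\log\log n)$, and $T\alpha=d$.

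\emph{Subcritical case.} We show that, for every $a>2$ and $\tau<1/a$,
\begin{equation}\label{eq:sub}
\Delta[1/a,1)=O(d\,\phi^*(a)).
\end{equation}
Taking $a=n$ then finishes the proof. Let $q=\sqrt p$, $a_0=a$ and $a_{j+1}=\phi(a_j)^{1/q}$. Then $a_{j+1}\le a_j^q$, and so $a_{j+2}\le a_{j+1}^q=\phi(a_j)$. Since $\phi$ is monotone, the first $J$ with $a_J\le2$ satisfies $J\le2\phi^*(a)$. The intervals $[1/a_j,1/a_{j+1})$ with $j<J$ contain every offset $\delta_t\ge1/a$.

Apply \eqref{eq:band} to one such interval $[\alpha,\beta)$, with $\rho=\frac12a_{j+1}^{q-1}$. Here $S(\alpha)=da_{j+1}^q$, so the first term is at most $36\beta S(\alpha)/\rho=72d$. Since $S\ge d$, the ratio of logarithms in the second term is at most
\[
\frac{\log10+q\log a_{j+1}}{\log2+(1-q)\log a_{j+1}}=O(1).
\]
Also $\int_0^1S\le d/(1-p)$. So each interval contributes $O(d)$, which proves \eqref{eq:sub}.
\end{proof}

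\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $s(\gamma)>T$ for all $\gamma<1$, then $D_T=T$ and the upper bound is trivial. Otherwise let $\alpha_0=\inf\{\gamma>0:s(\gamma)\le T\}<1$. Apply \eqref{eq:band} with $\alpha\in(\alpha_0,1)$, $\beta=1$, $S=s$ and $\rho=\frac12(\log T)^{-1/2}$. Whenever $s(\gamma)\ne0$ we have $s(\alpha)/s(\gamma)\le T$. Hence
\[
R_T(\cH)=O\Big(\frac{\log T}{\log\log T}\Big)\cdot\Big(T\alpha+\int_\alpha^1s(\gamma)\,d\gamma\Big).
\]
The last factor tends to $D_T$ as $\alpha$ decreases to $\alpha_0$. The critical class of Theorem~\ref{thm:lower} with $d=1$ has $D_T\le1+\log T$, so it attains this bound.

For the lower bound, let $W=\sup_\gamma\gamma\min\{T,s(\gamma)\}$. Proposition~\ref{prop:lower} gives $R_T\ge W/80$. The integrand of $D_T$ is at most $\min\{T,W/\gamma\}$. Being an integer, it vanishes for $\gamma>W$. So $D_T\le(1+\log T)W$.
\end{proof}

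\subsection{Convex Classes}

In the ladder, large deviations keep occurring when the offset is tiny. We show that convexity makes this very unlikely.

\begin{lemma}\label{lem:triangular}
Let $\cH$ be convex and $\epsilon>0$. Suppose that $g,g_1,\dots,g_k\in\cH$ and contexts $v_1,\dots,v_k$ satisfy $|g_i(v_i)-g(v_i)|\ge\epsilon$ for all $i$, and $|g_i(v_j)-g(v_j)|\le\epsilon/(4k)$ for all $j<i$. Then $s(\epsilon/(2k))\ge k$.
\end{lemma}

\begin{proof}
For $\omega\in\{0,1\}^k$, the function $g_\omega=g+\frac1k\sum_i\omega_i(g_i-g)$ lies in $\cH$. Fix $\omega_1,\dots,\omega_{j-1}$ and evaluate $g_\omega$ at $v_j$. The terms with $i<j$ are fixed. The two choices of $\omega_j$ change term $j$ by at least $\epsilon/k$. The terms with $i>j$ total at most $\epsilon/(4k)$ in absolute value. So the values with $\omega_j=0$ and those with $\omega_j=1$ are separated by a gap of at least $\epsilon/(2k)$. The functions $g_\omega$ are therefore the leaves of an $\epsilon/(2k)$-shattered tree of depth $k$.
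\end{proof}

\begin{lemma}\label{lem:rare}
Let $\cH$ be convex, let $\epsilon,\lambda>0$, and let $k$ be a positive integer with $s(\epsilon/(2k))<k$. The probability that some period has both $\delta_t\le\lambda$ and $|y_t-m_t|>2\epsilon$ is at most $128k^2\lambda/\epsilon$.
\end{lemma}

\begin{proof}
Let $\eta=\epsilon/(8k)$. Mark period $t$ if fewer than $k$ earlier periods are marked, $\delta_t\le\lambda$, and some $g_t\in\cH$ satisfies
\[
|g_t(u_t)-m_t|>2\epsilon\qquad\text{and}\qquad|g_t(u_j)-m_j|\le\eta\ \text{ for all marked }j<t.
\]
Whether $t$ is marked is determined by $\cF_t$. In a marked period, Markov's inequality gives $\Pt(|y_t-m_t|>\eta)\le16\lambda/\eta$. So, except with probability $16k\lambda/\eta=128k^2\lambda/\epsilon$, every marked period has $|y_t-m_t|\le\eta$. Assume that this holds.

If $k$ periods were marked, then $g=f$ and the functions $g_t$ would satisfy the hypotheses of Lemma~\ref{lem:triangular}, contrary to the choice of $k$. So fewer than $k$ are marked. A period with $\delta_t\le\lambda$ and $|y_t-m_t|>2\epsilon$ would then be marked, with $g_t=f$. This contradicts $|y_t-m_t|\le\eta$.
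\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{Step 1: one small scale.} We have $s(\gamma)\le d\gamma^{-p}$. Let $\tau<\alpha\le1/2$, and put
\[
c=1+\frac2{1-p},\qquad c'=\frac{(1-p)^2}{2c},\qquad\rho=\tfrac12\alpha^{(1-p)/2},\qquad\epsilon=\alpha^{(1-p)/(2c)}\ge\alpha .
\]
We claim that $\Delta[\alpha,2\alpha)=O(d^c\alpha^{c'})$. Consider only periods with $\alpha\le\delta_t<2\alpha$. By Lemma~\ref{lem:alarm}, those that are not $\alpha$-settled or that have $r_t>\rho$ contribute $O(\alpha s(\alpha)/\rho)=O(d\alpha^{(1-p)/2})$. For the others, \eqref{eq:tail} gives
\[
\delta_t\le\int_\alpha^\epsilon\one\{\delta_t\le\gamma\}\,\Pt(|y_t-m_t|>4\gamma)\,d\gamma+\Pt(|y_t-m_t|>4\epsilon).
\]
For the integral, use Lemma~\ref{lem:shadow} with $\sigma=d\gamma^{-p}$ and $N=9d\alpha^{-p}$. The ratio of logarithms is $O(1)$, so the integrals contribute $O(d\epsilon^{1-p})=O(d\alpha^{c'})$ in all.

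The last terms contribute at most the expected number of $\alpha$-settled periods with $\delta_t<2\alpha$ and $|y_t-m_t|>4\epsilon$. In each such period, one of the four guesses raises an alarm. By Lemma~\ref{lem:alarm}(a), there are at most $d\alpha^{-p}$ of these alarms in any play, and there are none outside the event of Lemma~\ref{lem:rare} with $\lambda=2\alpha$. That lemma applies with $k=\lceil(3d/\epsilon)^{1/(1-p)}\rceil$, because $d(2k/\epsilon)^p<k$. The contribution is therefore at most
\[
4\cdot d\alpha^{-p}\cdot\frac{256k^2\alpha}\epsilon=O\big(\alpha^{1-p}(d/\epsilon)^c\big)=O\big(d^c\alpha^{(1-p)/2}\big).
\]
Since $c'\le(1-p)/2$, the claim follows.

\emph{Step 2: all scales.} Let $\alpha_*=(2d)^{-c/c'}$. Sum the claim over $\alpha=\alpha_*/2,\alpha_*/4,\dots$, stopping once $\alpha\le1/T$. The sum is geometric and is $O(1)$. Periods with still smaller offsets also contribute $O(1)$. By \eqref{eq:sub}, the offsets $\delta_t\ge\alpha_*$ contribute $O(d\,\phi^*(1/\alpha_*))$. Since $\phi(z)\le z^p$, a bounded number of applications of $\phi$ brings $1/\alpha_*$ below $\sqrt{2d}\le\max\{2,d\}$. So $\phi^*(1/\alpha_*)\le\phi^*(d)+O(1)$, which proves the upper bound.

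\emph{Step 3: sharpness.} Let $\cH$ consist of all $f:\mathbb N\to[0,1]$ with $\sum_uf(u)\le1$. This class is convex. Follow the upper children of a $\gamma$-shattered tree to a leaf $g$. As in Lemma~\ref{lem:ladder}, the intervals $(a,a+\gamma]$ of the nodes with context $u$ are disjoint and lie in $(0,g(u)]$. Hence $s(\gamma)\le1/\gamma$.

Now take the critical ladder of Theorem~\ref{thm:lower} with $d=1$, and divide its heights by $M$. Its functions have sum at most $\sum_in_ih_i=1/2$, so they lie in $\cH$. Lemma~\ref{lem:ladder} gives $R_T(\cH)=\Omega(M/\log M)$, where $M=\lfloor\log_2T\rfloor-1$.
\end{proof}

The last class is linear: it is a simplex with coordinate vectors as contexts. If values were revealed, guessing $0$ on each new context would give regret at most $1$.

\section{Why Randomization?}\label{sec:det}

The random offset lets the player test both sides of the median. We now show that without it the regret can be much larger.

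\begin{theorem}\label{thm:det}
Let $n=T/d\ge16$. The supremum of $R_T^{\det}(\cH)$ over $(d,\phi)$-classes is $\Theta(d\log n)$ in the subcritical regime, $\Theta(d\log^2n)$ in the critical regime, and $\Theta(dn^{1-1/p})$ in the supercritical regime.
\end{theorem}

The upper bounds come from a weighted vote, which also tolerates wrong answers. A \emph{forecaster} $e$ maps each sequence $u_1,\dots,u_t$ to a number $e_t\in[0,1]$. A finite set of forecasters is a \emph{$\gamma$-cover} if, for every $f\in\cH$ and all $u_1,\dots,u_T$, one of them has $|e_t-f(u_t)|\le\gamma$ for all $t$. A finite $\gamma$-net in the supremum norm is a $\gamma$-cover.

\begin{lemma}\label{lem:vote}
Let $E_k$ be a $2^{-k}$-cover for $k=1,\dots,M$, and let $\Gamma=\sum_k2^{-k}\log|E_k|$.
\begin{enumerate}
\item[(a)] Some deterministic algorithm has regret at most $4T2^{-M}+32\Gamma+64C$, where $C$ is the sum of $|x_t-y_t|$ over the periods with a wrong answer. It does not need to know $C$.
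\item[(b)] Suppose that the $E_k$ are nets in the supremum norm, and that each answer is flipped independently with known probability $(1-\kappa)/2$, where $0<\kappa\le1$. Then some algorithm has expected regret at most $4T2^{-M}+32\Gamma/\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the sets $E_k$ as disjoint. In period $t$, a forecaster $e\in E_k$ casts a vote $v_e(x)\in[-1,1]$ on each guess $x$. The vote is $0$ if $|e_t-x|\le2\cdot2^{-k}$, is the sign of $e_t-x$ if $|e_t-x|\ge3\cdot2^{-k}$, and is linear in between. Each $e\in E_k$ has a weight $w_e$, initially $1/|E_k|$. Let $W_k$ be the total weight of $E_k$. The algorithm guesses a root $x_t\in[0,1]$ of
\[
x\mapsto\sum_k\frac{2^{-k}}{W_k}\sum_{e\in E_k}w_ev_e(x).
\]
This function is continuous, nonnegative at $0$ and nonpositive at $1$, so a root exists. On receiving $b_t$, the algorithm multiplies each $w_e$ by $1+\eta b_tv_e(x_t)$, where $0<\eta\le1/2$. The potential $\sum_k2^{-k}\log W_k$ starts at zero. It never increases, by the choice of $x_t$ and the inequality $\log(1+z)\le z$.

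For each $k$, fix a forecaster $e(k)\in E_k$ that is $2^{-k}$-accurate throughout the play. Let $G_t=\sum_k2^{-k}|v_{e(k)}(x_t)|$. If the vote of $e(k)$ is nonzero, then it has the sign of $y_t-x_t$, and $|y_t-x_t|>2^{-k}$. If $|y_t-x_t|\ge4\cdot2^{-k}$, then the vote is $\pm1$. Hence
\[
G_t\le2|x_t-y_t|\qquad\text{and}\qquad|x_t-y_t|\le8G_t+4\cdot2^{-M}.
\]
Let $\xi_t=1$ if answer $t$ is correct, and $\xi_t=-1$ otherwise. We have $w_{e(k)}\le W_k$, and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$. So the bound on the potential gives
\[
\sum_t(\eta\xi_t-\eta^2)G_t\le\Gamma .
\]
For (a), take $\eta=1/2$ to get $\sum_tG_t\le4\Gamma+4\sum_{t:\xi_t=-1}G_t\le4\Gamma+8C$. For (b), the forecasters $e(k)$ can be chosen from $f$ alone, so $G_t$ is determined before answer $t$ is flipped. Thus $\E[\xi_tG_t]=\kappa\,\E G_t$. Taking $\eta=\kappa/2$ gives $\E\sum_tG_t\le4\Gamma/\kappa^2$.
\end{proof}

\begin{corollary}\label{cor:cover}
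Every class of covering dimension $d\ge1$ admits deterministic regret $O(d+C)$ when at most $C$ answers are wrong. It admits expected regret $O(d/\kappa^2)$ when answers are flipped independently with probability $(1-\kappa)/2$.
\end{corollary}

\begin{proof}
Take $M=\lceil\log_2T\rceil$. Then $\Gamma\le d\log2\cdot\sum_kk2^{-k}\le2d$.
\end{proof}

The dependence on $d$ is optimal, as the class of all binary functions on $d$ contexts shows.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
\emph{Upper bounds.} We build covers in the manner of \cite{BPS,RST}. Fix $\gamma$ and write $s=s(\gamma)$. A \emph{schedule} is a list of at most $s$ pairs (period, sign), in nondecreasing order of period. Its forecaster keeps a set $V$, initially $\cH$. In period $t$ it goes through the pairs with that period. For each, it computes $c=c_\gamma(V,u_t)$ and replaces $V$ by $V[u_t\ge c+\gamma]$ or $V[u_t\le c-\gamma]$, according to the sign. It then forecasts $c_\gamma(V,u_t)$, clipped to $[0,1]$. If $V$ becomes empty, it forecasts $0$ from then on.

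Given $f$ and the contexts, make the true restriction whenever the current center is at least $\gamma$ away from $f(u_t)$. By Lemma~\ref{lem:center} this happens at most $s$ times, so some schedule is $\gamma$-accurate. The schedules thus form a $\gamma$-cover of size at most $2^s\binom{T+s}s$. The logarithm of this size is at most $S\log(2e(1+T/S))$ for every positive $S\ge s$.

Apply Lemma~\ref{lem:vote}(a), using $S=d\,\phi(2^k)$ at scale $2^{-k}$. In the subcritical and critical regimes, take $M=\lceil\log_2n\rceil$. Then $\Gamma=O(d\log n)\sum_{k\le M}2^{-k}\phi(2^k)$, and the sum is $O(1)$ or $M$, respectively. In the supercritical regime, take $M=\lceil(\log_2n)/p\rceil$. Then $\Gamma=O(d)\sum_{k\le M}2^{k(p-1)}(1+M-k)=O(dn^{1-1/p})$. In each case $T2^{-M}$ is within the claimed bound.

\emph{Lower bounds.} The supercritical case follows from Theorem~\ref{thm:lower}. For the others, let a \emph{tournament} of depth $M$ and height $h\le1/2$ consist of $2^M$ functions $f_k$, defined on ordered pairs of distinct indices by
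\[
f_k(i,j)=\tfrac12+h\,\one\{k=i\}-h\,\one\{k=j\}.
\]
Every split into two nonempty sides has a side with a single function. So $s(\gamma)\le1$, and $s(\gamma)=0$ for $\gamma>2h$.

Nature runs a balanced knockout competition among the indices, presenting $(i,j)$ for the match between $i$ and $j$. If the guess exceeds $1/2$, nature answers $-1$ and eliminates $i$. Otherwise it answers $+1$ and eliminates $j$. The answer agrees with every function except the eliminated one, and the guess is at least $h$ away from the value of the match's winner. After $2^M-1$ periods, the champion agrees with all answers and the regret against it is at least $hM$. Since the algorithm is deterministic, nature can select the champion in advance.

Now place several tournaments on disjoint sets of contexts, with one function chosen freely from each, and play them in turn. Regrets add. The dimension of the combined class is at most the sum of the dimensions. This follows by induction from \eqref{eq:split}, since each split restricts only one tournament.

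In the subcritical regime, use $d$ tournaments of height $1/2$ and depth $\lfloor\log_2n\rfloor$. Then $s(\gamma)\le d$ and the regret is $\Omega(d\log n)$. In the critical regime, let $M=\lfloor\frac12\log_2n\rfloor$. For each $k=1,\dots,M$, use $d2^{k-1}$ tournaments of depth $M$ and height $2^{-k-1}$. They take at most $d4^M\le T$ periods, and $s(\gamma)\le\sum_{k:2^{-k}\ge\gamma}d2^{k-1}\le d/\gamma$. The regret is at least $dM^2/4$.
\end{proof}

\appendix

\section{Deferred Proofs}

\subsection{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

Take a $\gamma$-shattered tree of depth $k=\min\{T,s(\gamma)\}$. Nature draws a uniformly random leaf $\omega\in\{0,1\}^k$ and uses its function. It keeps a set $Q$ of leaves, initially all of them, and goes through the levels $j=1,\dots,k$. At level $j$, all leaves of $Q$ lie below one node $(u,a)$. If each child of this node holds at least a tenth of $Q$, nature \emph{plays} the level: it presents $u$ and deletes from $Q$ the leaves that disagree with the answer. Whether or not it plays, it then deletes the leaves whose $j$th bit differs from $\omega_j$. Any periods left at the end are filled arbitrarily.

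Fix the algorithm's random bits. Consider the record of the answers and of the bits of $\omega$ used so far. It determines $Q$ and the next guess, and given the record $\omega$ is uniform on $Q$. The final record determines $\omega$, so it has entropy $k$ bits. A played level adds at most two bits of conditional entropy. Any other level adds at most the binary entropy of $1/10$, which is below half a bit. So at least $k/4$ levels are played in expectation.

In a played level, the guess is at least $\gamma/2$ away from all values below one of the two children. The leaf $\omega$ lies below that child with conditional probability at least $1/10$. This gives $k/40$ such errors in expectation. Averaging over the random bits and fixing the worst $\omega$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:minimax}}\label{app:minimax}

We use the following case of Fan's minimax theorem \cite{Fan}. Let $P$ be a compact convex subset of a Hausdorff topological vector space, and let $Q$ be a convex set. If $F:P\times Q\to\mathbb R$ is affine in each argument and continuous in the first, then $\min_P\sup_QF=\sup_Q\min_PF$.

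Describe an algorithm with guesses on the grid by an array $\pi$. For each sequence $h=(u_1,x_1,b_1,\dots,u_t,x_t)$ with $t\le T$, the entry $\pi(h)\in[0,1]$ is the probability of making the guesses $x_1,\dots,x_t$ when given these contexts and answers. These arrays are exactly those that satisfy
\[
\sum_x\pi(u,x)=1\qquad\text{and}\qquad\sum_x\pi(h,b,u,x)=\pi(h).
\]
Indeed, the ratios $\pi(h,b,u,x)/\pi(h)$ recover the algorithm. The grid is finite, so each constraint involves finitely many entries. By Tychonoff's theorem, the arrays form a compact convex set $P$ in the product topology.

A pure strategy of nature can generate only finitely many sequences $h$. So the expected regret against a prior is a linear function of finitely many entries of $\pi$, and it is affine in the prior. Taking $Q$ to be the set of priors yields one algorithm with expected regret at most $B$ against every pure strategy. \qed

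\section{Relation to Standard Online Learning Problems}\label{app:online}

\subsection{Revealed Values}

For completeness, we derive the known bound $O(D_T)$ that serves as our benchmark. Fix $\alpha\in(0,1)$ with $s(\alpha)<\infty$, and let $\Phi(V)=\int_\alpha^1\dim_\gamma V\,d\gamma$. Let $V$ be the set of functions that agree with the values revealed so far, and let $V_y=\{g\in V:g(u_t)=y\}$. If $V_x$ and $V_y$ are nonempty, then \eqref{eq:split} gives
\[
\Phi(V_x)+\Phi(V_y)\le2\Phi(V)-|x-y|+\alpha .
\]
Guess a value $x_t$ with $V_{x_t}\neq\varnothing$ that maximizes $\Phi(V_{x_t})$ up to an additive $\alpha$. Then $|x_t-y_t|\le2\alpha+2(\Phi(V)-\Phi(V_{y_t}))$. The regret is at most $2T\alpha+2\int_\alpha^1s(\gamma)\,d\gamma$. Optimizing over $\alpha$, or using the trivial bound $T$, shows that the minimax regret with revealed values is at most $2D_T$.

\subsection{Counting Mistakes}

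The objective in \cite{LPV} is the number of periods with $|x_t-y_t|>\epsilon$. For every class, its minimax expectation lies between $\min\{T,s(3\epsilon)\}/40$ and $2s(\epsilon/2)$. The lower bound is Proposition~\ref{prop:lower}. For the upper bound, let $\gamma=\epsilon/2$ and $c=c_\gamma(K_t,u_t)$, and guess $c\pm\gamma$ with a random sign. A mistake requires $|y_t-c|>\gamma$. In that case the answer decreases $\dim_\gamma K_t$ with probability at least $1/2$.

So at a single scale, a randomized player loses only constant factors by not seeing its mistakes. The extra factors in the randomized column of Table~\ref{tab:rates} arise because the player must pay for its offsets, and so cannot test all scales in the same period.

\end{document}
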